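# Granger-causal Markov properties without mixing or positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a graphical time series model, Granger noncausality in subprocesses is read off a mixed graph by a path criterion. The known justification of this criterion rests on a conditional mixing property that is hard to verify and can fail even for finite Markov chains. We show that the criterion is valid whenever the information about the past contained in the next $n$ observations grows sublinearly in $n$. This covers all finite-valued stationary processes and all stationary finite-order Markov processes with a transition density. It also covers models with infinite memory under a first moment condition on a log-likelihood ratio. No mixing, ergodicity or positivity is needed. The moment condition is sharp, and measurable separability cannot replace it. We also bound the error caused by using finitely many lags, and we show that the criterion is complete.

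## 1. Introduction

Granger (1969) proposed to describe the dynamic relationships between time series by asking whether the past of one series helps to predict another. The answer depends on which further series are observed. It is therefore useful to have rules that turn the structure of a large model into statements about its subprocesses.

Eichler (2012) gave such rules for nonlinear stationary processes. He represents each component by one vertex of a mixed graph and defines a model by a block-recursive Markov property, which refers to the full process. His main theorem states that this property is equivalent to a global one, a path criterion that applies to every subprocess. The theorem is stated under a measurable separability condition (S). Its proof also uses a conditional mixing condition (M), which allows the remote past to be removed from a conditioning σ-algebra. That paper leaves (M) unverified for its nonlinear examples.

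Condition (M) is an exchange of intersection and supremum of σ-algebras, a problem well known in nonlinear filtering. It can fail for finite Markov chains (Blackwell, 1957). Tong and van Handel (2012) established it for absolutely regular Markov chains whose kernel is equivalent to a product kernel, which gives the global property under mixing and positivity assumptions. For linear prediction, Eichler (2007) assumed a spectral density that is bounded and bounded away from zero; Fasen-Hartmann and Schenk (2025) developed a continuous-time counterpart.

Related criteria are known for processes run from an initial time, where the remote past causes no difficulty (e.g., Didelez, 2008; Mogensen and Hansen, 2020; Niemiro and Rajkowski, 2023; Boeken and Mooij, 2026). For graphs with one vertex per variable and time point, global Markov properties have been proved under mixing (Hochsprung et al., 2024) and for stable linear models (González-Pérez, 2025). To our knowledge, none of these results decides whether Eichler's equivalence holds even for all binary stationary processes.

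In this paper, we prove the equivalence under a condition on information growth that places no restriction on the ergodic behaviour of the process. The remote past may remain informative about hidden components forever. We show that it nevertheless cannot improve the prediction of the observed components, and that this is all the global property requires. For processes of finite entropy, the statement about prediction is a form of Pinsker's formula (Rokhlin and Sinai, 1961). Similar arguments appear in Blackwell and Dubins (1962) and Rebeschini and van Handel (2015). The version proved here allows general distributions and infinite mutual information.

Section 2 introduces the new conditions. In Section 3 we verify them for the usual model classes and give counterexamples that mark their limits. One of these shows that (S) alone does not imply the equivalence. Section 4 contains the main result, Theorem 4.4, followed by a finite-lag bound and a completeness theorem. Section 5 discusses the scope of the results. The longer proofs are collected in the appendices.

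## 2. Graphical time series models

Let $V$ be finite and let $X_V=(X_V(t))_{t\in\mathbb Z}$ be a strictly stationary process in $\mathbb R^V$. For $A\subseteq V$, let $\mathcal X_A(t)=\sigma(X_A(s):s\le t)$ and $X_A(s{:}t)=(X_A(s),\dots,X_A(t))$. We write $Z=(X_V(s))_{s\le0}$ for the past at time zero and $\mu$ for its law. Conditional independence is denoted by $\perp$.

A mixed graph $G$ on $V$ may contain any of the edges $a\to b$, $a\leftarrow b$ and $a-b$ between distinct vertices. The sets $\mathrm{pa}(A)$ and $\mathrm{ne}(A)$ consist of the vertices $v\notin A$ with $v\to a$, respectively $v-a$, for some $a\in A$. We put $\mathrm{cl}(A)=A\cup\mathrm{pa}(A)$. The next two definitions are those of Eichler (2012).

**Definition 2.1.** Let $A$ and $B$ be disjoint subsets of $U\subseteq V$.

(i) We write $X_A\nrightarrow X_B\,[\mathcal X_U]$ (*Granger noncausality*) if, for all $t$,
$$X_B(t+1)\perp\mathcal X_A(t)\mid\mathcal X_{U\setminus A}(t).$$

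(ii) We write $X_A\nsim X_B\,[\mathcal X_U]$ (*contemporaneous conditional independence*) if, for all $t$,
$$X_A(t+1)\perp X_B(t+1)\mid\mathcal X_U(t),\,X_{U\setminus(A\cup B)}(t+1).$$

**Definition 2.2.** The *pairwise*, *local* and *block-recursive Granger-causal Markov properties* for $G$ are the following, with all relations taken with respect to $\mathcal X_V$.

- **(PC)** For $a\ne b$, $X_a\nrightarrow X_b$ if the edge $a\to b$ is absent, and $X_a\nsim X_b$ if the edge $a-b$ is absent.
- **(LC)** $X_{V\setminus\mathrm{cl}(A)}\nrightarrow X_A$ and $X_{V\setminus(A\cup\mathrm{ne}(A))}\nsim X_A$ for every singleton $A$.
- **(BC)** The two relations in (LC) hold for every $A\subseteq V$.

The earlier theory uses three conditions, which we take from the arXiv version of Eichler (2012). A bar denotes completion by null sets.

- **(S)** For all $A,B,C\subseteq V$, $t\in\mathbb Z$ and $k\in\mathbb N$, the σ-algebra $\mathcal G=\mathcal X_{A\cap B}(t)\vee\mathcal X_C(t-k)$ satisfies $\overline{\mathcal X_A(t)\vee\mathcal G}\cap\overline{\mathcal X_B(t)\vee\mathcal G}=\overline{\mathcal G}$.
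- **(P)** The law of $X_V(1)$ given $Z$ has an almost everywhere positive density with respect to a fixed product of σ-finite measures.
- **(M)** $\bigcap_k\overline{\mathcal X_A(t)\vee\mathcal X_V(t-k)}=\overline{\mathcal X_A(t)}$ for all $A$ and $t$.

The original form of (P) also asks for a continuous density. We do not need this, and it is automatic in our discrete examples.

In place of these conditions we use the following one.

- **(I)** For every $n$, the law of $(Z,X_V(1{:}n))$ has a density $L_n$ with respect to the product of its two marginals, and $n^{-1}\log^+L_n(Z,X_V(1{:}n))\to0$ in probability.

Unlike (M), condition (I) does not refer to subprocesses. It can be checked from the one-step conditional density by means of a Kullback–Leibler condition.

- **(K)** The law of $X_V(1)$ given $Z$ has a density $f(\cdot\mid Z)$ with respect to some σ-finite measure $\nu$. Moreover, for some $m\ge0$ and some transition density $g$ of order $m$ with respect to $\nu$,
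$$\mathbb E\log^+\frac{f(X_V(1)\mid Z)}{g(X_V(1)\mid X_V(1-m{:}0))}<\infty .$$

For $m=0$, $g$ is a fixed probability density. The density $f$ may vanish, and $\nu$ need not be a product measure.

**Proposition 2.3.** *Condition (K) implies condition (I).*

Condition (I) does not imply (M), as Example 3.1 will show. It does imply that the remote past is useless for prediction.

**Proposition 2.4.** *If (I) holds, then for every $U\subseteq V$, as $k\to\infty$,*
$$\mathbb E\,\big\|\mathbb P\big(X_U(1)\in\cdot\mid\mathcal X_U(0)\vee\mathcal X_V(-k)\big)-\mathbb P\big(X_U(1)\in\cdot\mid\mathcal X_U(0)\big)\big\|_{\rm TV}\to0 .$$

As a first consequence, the known relations among the three Markov properties hold without (M).

**Theorem 2.5.** *Under (I) and (P), we have (BC) ⇒ (LC) ⇔ (PC). The three properties are equivalent if, in addition, for all disjoint $A$ and $B$,*
$$X_A\nrightarrow X_b\,[\mathcal X_V]\ \text{ for all }b\in B\quad\Longrightarrow\quad X_A\nrightarrow X_B\,[\mathcal X_V].\tag{1}$$

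Positivity is used only to pass from pairs of vertices to sets of vertices. It plays no role in the main theorem.

## 3. Examples

The statements in Sections 3.1–3.3 apply to every stationary solution of the model in question, whether or not it is unique or ergodic.

### 3.1. Nonlinear autoregressive and ARCH models

A Markov process of finite order with a transition density satisfies (K) with $g=f$. This includes the threshold, additive and general nonlinear autoregressions whose errors have a density. It also includes ARCH($q$) models with such errors and nonsingular conditional covariances. No moment or smoothness assumption is needed.

### 3.2. Models with infinite memory

Let $d=|V|$ and
$$X_V(t+1)=m(t)+\Sigma(t)\,\varepsilon(t+1).$$
Here the vector $m(t)$ and the invertible matrix $\Sigma(t)$ are $\mathcal X_V(t)$-measurable, and $\varepsilon(t+1)$ is independent of $\mathcal X_V(t)$ with Lebesgue density $q$. Taking $g(x)$ proportional to $(1+|x|)^{-d-1}$ shows that (K) holds if
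$$\log^+q(\varepsilon(1)),\qquad\log^+|\det\Sigma(0)|^{-1},\qquad\log^+|X_V(1)|$$
are integrable. This applies to invertible ARMA, GARCH and ARCH($\infty$) models with these logarithmic moments. It also applies to every stationary Gaussian process with a nonsingular one-step prediction error covariance, so the spectral density may have poles and zeros.

### 3.3. Binary and count time series

Suppose $X_V(0)$ is discrete with finite entropy. Then (K) holds with $g$ equal to its probability mass function, because $f\le1$. In particular, every finite-valued stationary process satisfies (K). An example is the spike train model in Eichler (2012, Section 3.3), whose memory has random length.

### 3.4. Three counterexamples

The first example is the process of Blackwell (1957) with its hidden component duplicated.

**Example 3.1.** Let $\zeta(t)$ be independent uniform signs, and set
$$X_1(t)=X_2(t)=\zeta(t-1),\qquad X_3(t)=\zeta(t)\zeta(t-1).$$
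Then $X_i(t+1)=X_i(t)X_3(t)$ for $i=1,2$, and $X_3(t+1)$ is independent of $\mathcal X_V(t)$. Hence (BC) holds for the graph $1\leftarrow3\to2$. Condition (K) holds by Section 3.3.

The sign $X_1(0)$ is independent of the whole process $X_3$. Yet it is measurable with respect to $\mathcal X_3(0)\vee\mathcal X_V(-k)$ for every $k$. Thus (M) fails, and (S) fails because $X_1=X_2$.

The second example shows what can happen without a transition density.

**Example 3.2.** Let $\zeta(t)$ be independent standard normal variables, and set
$$X_1(t)=X_2(t)=\zeta(t-1),\qquad X_3(t)=\zeta(t)-2\zeta(t-1).$$
This process is Gaussian, 1-dependent and Markov, with
$$X_i(t+1)=2X_i(t)+X_3(t)\quad(i=1,2),\qquad X_3(t+1)=\zeta(t+1)-4X_2(t)-2X_3(t).$$
So (BC) holds for the graph with edges $3\to1$, $3\to2$ and $2\to3$.

The conditional variance of $X_3(1)$ given $\mathcal X_{\{1,3\}}(0)$ is $1$. Given $\mathcal X_3(0)$ it is $4$, since $|1-2e^{i\lambda}|^2=4|1-e^{i\lambda}/2|^2$. Thus $X_1$ Granger-causes $X_3$ with respect to $\mathcal X_{\{1,3\}}$.

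The third example concerns the moment in (K). That moment is finite exactly when $\sum_n\mathbb P(\log(f/g)>n)<\infty$. Any non-summable bound on these probabilities allows an isolated vertex to be Granger-causal.

**Proposition 3.3.** *Let $1=r_1>r_2>\cdots$ tend to zero with $\sum_n r_n=\infty$. There is a stationary ergodic process with values in $\mathbb Z^3$ such that:*

(i) *conditions (P) and (S) hold;*

(ii) *for some probability mass function $g$ and all $n\ge1$,*
$$\mathbb P\Big(\log\frac{f(X_V(1)\mid Z)}{g(X_V(1))}>n\Big)\le2r_n;$$

(iii) *(BC) holds for the graph on $\{1,2,3\}$ whose only edge is $2\to3$;*

(iv) *$X_1$ Granger-causes $X_3$ with respect to $\mathcal X_{\{1,3\}}$.*

For $r_n=1/n$, the variable $\log^+(f/g)$ has finite moments of every order less than one.

## 4. Global Markov properties

### 4.1. The AMP Markov property given the remote past

Paths may repeat vertices and edges. An intermediate point $c$ of a path is a *collider* if it occurs as $\to c\leftarrow$, $\to c\,-$ or $-\,c\leftarrow$. Otherwise it is a *noncollider*. The path is *$p$-connecting given $S$* if all its colliders lie in $S$ and all its noncolliders lie outside $S$. For disjoint sets, we write $A\bowtie B\mid S$ if no such path joins $A$ and $B$. This is Eichler's form of the $p$-separation of Levitz et al. (2001).

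The earlier proof first shows that $A\bowtie B\mid S$ makes the processes $X_A$ and $X_B$ independent given $X_S$. This is the global AMP (Andersson–Madigan–Perlman) Markov property. It can fail under (I): in Example 3.1 we have $1\bowtie2\mid3$, but $X_1$ and $X_2$ are dependent given $X_3$. The following weaker statement needs no regularity condition.

**Lemma 4.1.** *Suppose that (BC) holds for $G$ and that $A\bowtie B\mid S$. Then, for all $s\le t$,*
$$\mathcal X_A(t)\perp\mathcal X_B(t)\mid\mathcal X_S(t)\vee\mathcal X_V(s).$$

### 4.2. The global Granger-causal Markov property

A path from $A$ to $B$ is *$B$-pointing* if it ends with an arrowhead. A path is *bi-pointing* if it has an arrowhead at each end. It is *extended bi-pointing* if it is a concatenation of bi-pointing and undirected paths. Such a path has no tail at either end. Unless it is undirected, its first directed edge points backwards and its last directed edge points forwards.

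For disjoint sets $A,B,S$ with union $U$, consider two graphical conditions.

- **(G1)** No $B$-pointing path from $A$ to $B$ is $p$-connecting given $B\cup S$.
- **(G2)** No extended bi-pointing path from $A$ to $B$ is $p$-connecting given $U$.

**Definition 4.2** (Eichler, 2012). The *global Granger-causal Markov property* **(GC)** holds for $G$ if, for all disjoint $A,B,S$, (G1) implies $X_A\nrightarrow X_B\,[\mathcal X_U]$ and (G2) implies $X_A\nsim X_B\,[\mathcal X_U]$.

As long as the remote past stays in the conditioning, these implications follow from (BC) alone.

**Proposition 4.3.** *Suppose that (BC) holds for $G$. Let $s\le t$ and $\mathcal Z=\mathcal X_V(s)$. Then (G1) implies*
$$X_B(t+1)\perp\mathcal X_A(t)\mid\mathcal X_{B\cup S}(t)\vee\mathcal Z,\tag{2}$$
*and (G2) implies*
$$X_A(t+1)\perp X_B(t+1)\mid\mathcal X_U(t)\vee\mathcal Z,\ X_S(t+1).\tag{3}$$

Both relations concern the prediction of components whose own past is observed. Proposition 2.4 therefore allows us to remove $\mathcal Z$, which gives the main result.

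**Theorem 4.4.** *Let $X_V$ be a stationary process that satisfies (I), as is the case under (K). Then, for every mixed graph $G$,*
$$\mathrm{(BC)}\iff\mathrm{(GC)}.$$
*In particular, the equivalence holds for every finite-valued stationary process and every stationary finite-order Markov process with a transition density. It also holds if (I) is replaced by (M).*

The last sentence recovers Eichler's theorem under the hypothesis that its proof uses. Under (S) alone the equivalence is false, even if (P) is added. Indeed, vertex $1$ in Proposition 3.3 is isolated, so (G1) holds for $A=\{1\}$, $B=\{3\}$ and $S=\emptyset$.

The same proposition shows that the moment in (K) cannot be relaxed to any non-summable tail bound. Nor can the transition density be dropped for Markov processes, however fast they mix. In Example 3.2, every $3$-pointing path from $1$ starts with $1\leftarrow3$ and is blocked at that occurrence of $3$, so (GC) fails.

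Theorems 2.5 and 4.4 combine as follows.

**Corollary 4.5.** *Under (I) and (P), we have (GC) ⇔ (BC) ⇒ (LC) ⇔ (PC). If (1) also holds, all four properties are equivalent.*

In practice one conditions on finitely many lags, which can create dependences that the graph excludes. Their total size can be bounded without a mixing rate. Let $I(\cdot\,;\cdot\mid\cdot)$ denote conditional mutual information.

**Corollary 4.6.** *Suppose that (BC) holds for $G$. Assume either (G1) and put*
$$T_k=I\big(X_B(k+1);X_A(1{:}k)\mid X_{B\cup S}(1{:}k)\big),$$
*or (G2) and put*
$$T_k=I\big(X_B(k+1);X_A(k+1)\mid X_U(1{:}k),X_S(k+1)\big).$$
*Then $\sum_{k=0}^{n-1}T_k\le I(X_V(1{:}n);Z)$ for all $n$. In particular, $\sum_{k\ge0}T_k\le p\log q$ if $X_V$ is a Markov chain of order $p$ with $q$ states.*

Finally, the path criterion cannot be enlarged.

**Theorem 4.7.** *For every mixed graph $G$ there is a stationary finite-valued Markov chain of finite order, with positive transition probabilities, that satisfies (BC) for $G$ and has the following property. For all disjoint $A,B,S$ with union $U$,*
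$$X_A\nrightarrow X_B\,[\mathcal X_U]\iff\text{(G1)},\qquad X_A\nsim X_B\,[\mathcal X_U]\iff\text{(G2)}.$$

Completeness for chain graphs is due to Levitz et al. (2001). For related results on processes with directed graphs, see Niemiro and Rajkowski (2023) and Niemiro (2024).

## 5. Discussion

We have shown that the two global Markov properties of a graphical time series model hold for different reasons. Conditional independence of entire subprocesses can be destroyed by information that persists from the remote past. Granger noncausality is unaffected by such information as long as its amount grows sublinearly. For the models of Sections 3.1–3.3, the path criterion is therefore valid for any stationary solution that satisfies (BC).

The sharpness in Proposition 3.3 concerns conditions on the tail of the log-likelihood ratio. We do not claim that (I) is necessary for an individual process: independent components satisfy (GC) for the empty graph whatever their laws. It remains open which singular models satisfy (GC). By Example 3.2, finite dependence is not sufficient.

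## Appendix A. Conditional independence and prediction

We use the symmetry, decomposition, weak union and contraction rules for conditional independence (Dawid, 1979). They hold for arbitrary σ-algebras. The intersection rule is never assumed.

**Proof of Proposition 2.3.** We use the Markov approximation familiar from the Shannon–McMillan–Breiman theorem (cf. Barron, 1985). After an equivalent change of measure, $\nu$ is a probability measure.

On the space of pairs $(z,x)$, let $\mathcal H_r$ be generated by $x$ and the last $r$ entries of $z$. Put $f_r=\mathbb E_{\mu\otimes\nu}(f\mid\mathcal H_r)$. This is the density of $X_V(1)$ given the preceding $r$ values, and $f_r\to f$ in $L^1(\mu\otimes\nu)$.

Let $\gamma$ be the probability measure $g\cdot(\mu\otimes\nu)$. By (K), the law of $(Z,X_V(1))$ has density $h=f/g$ with respect to $\gamma$, and $h\log h\in L^1(\gamma)$. For $r\ge m$, we have $h_r:=\mathbb E_\gamma(h\mid\mathcal H_r)=f_r/g$, and $h_r\to h$ $\gamma$-almost everywhere. Jensen's inequality and Fatou's lemma give $\int h_r\log h_r\,d\gamma\to\int h\log h\,d\gamma$. Hence $\mathbb E\log(f/f_r)\to0$. Since also
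$$\mathbb E\log^-(f/f_r)\le\int(f_r-f)^+\,d(\mu\otimes\nu)\to0,$$
the numbers $\delta_r=\mathbb E\log^+(f/f_r)$ are finite for $r\ge m$ and tend to zero.

The law of $(Z,X_V(1{:}n))$ is absolutely continuous with respect to $\mu\otimes\nu^n$. It gives no mass to the set where the marginal density of $X_V(1{:}n)$ vanishes. So $L_n$ exists, and almost surely
$$L_n=\prod_{k=0}^{n-1}\frac{f\big(X_V(k+1)\mid (X_V(s))_{s\le k}\big)}{f_k\big(X_V(k+1)\mid X_V(1{:}k)\big)} .$$
The first $m$ factors are almost surely finite and do not depend on $n$. By stationarity, the sum of $\log^+$ of the other factors has mean $\sum_{k=m}^{n-1}\delta_k=o(n)$. This proves (I). ∎

**Proof of Proposition 2.4.** Write $Y=X_U$, $Y^-=(Y(s))_{s\le0}$ and
$$\mathcal T(t)=\bigcap_{s\le t}\big(\mathcal X_U(t)\vee\mathcal X_V(s)\big).$$
The idea is that a gambler who could predict better from $\mathcal T(t)$ would gain exponentially, which (I) forbids.

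*Step 1: the gain.* Fix a Borel set $\Gamma\subseteq\mathbb R^U$ and put
$$\xi_t=1\{Y(t+1)\in\Gamma\},\qquad p_t=\mathbb E(\xi_t\mid\mathcal T(t)),\qquad q_t=\mathbb E(\xi_t\mid\mathcal X_U(t)),$$
$$\Phi_n=\prod_{t=0}^{n-1}\Big(1+\tfrac12(p_t-q_t)(\xi_t-q_t)\Big).$$
We have $\log(1+u)\ge u-u^2$ for $|u|\le\frac12$, and $\mathbb E(p_t-q_t)(\xi_t-q_t)=\mathbb E(p_t-q_t)^2$. Stationarity then gives
$$n^{-1}\mathbb E\log\Phi_n\ge\tfrac14\mathbb E(p_0-q_0)^2,\qquad n^{-1}\log\Phi_n\le\log\tfrac32.\tag{4}$$

*Step 2: the gain is subexponential.* For $t\ge0$ we have $\mathcal T(t)\subseteq\sigma(Z,Y(1{:}t))$. So we may take $p_t$ to be a $[0,1]$-valued Borel function of $(Z,Y(1{:}t))$, and $q_t$ such a function of $(Y^-,Y(1{:}t))$. Then $\Phi_n=\Phi_n(Z,Y(1{:}n))$ for an everywhere defined positive function $\Phi_n(z,w)$.

Let $R_n(y,\cdot)$ be the law of $Y(1{:}n)$ given $Y^-=y$, and let $z_U$ be the $U$-part of $z$. For $\mu$-almost every $z$, under $R_n(z_U,\cdot)$, the variable $q_t$ is the conditional mean of $\xi_t$ given the first $t$ coordinates. The function $p_t(z,\cdot)$ depends only on those coordinates. Each factor of $\Phi_n(z,\cdot)$ therefore has conditional mean one, and
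$$\int\Phi_n(z,w)\,R_n(z_U,dw)=1.\tag{5}$$

Let $Q$ be the product of the laws of $Z$ and $X_V(1{:}n)$, and put $\Lambda_n=\mathbb E_Q(L_n\mid Y^-,Y(1{:}n))$. Under $Q$, the variables $Z$ and $Y(1{:}n)$ are independent. Hence $\Lambda_n(y,\cdot)$ is the density of $R_n(y,\cdot)$ with respect to the law of $Y(1{:}n)$, and (5) gives $\mathbb E_Q(\Phi_n\Lambda_n)=1$.

Also, $\mathbb P(\Lambda_n<c)=\mathbb E_Q(\Lambda_n1\{\Lambda_n<c\})\le c$ for $c>0$. For $\epsilon>0$ we obtain
$$\begin{aligned}\mathbb P(\Phi_n>e^{3\epsilon n})&\le\mathbb P(L_n>e^{\epsilon n})+\mathbb P(\Lambda_n<e^{-\epsilon n})+e^{\epsilon n}Q(\Phi_n\Lambda_n>e^{2\epsilon n})\\&\le\mathbb P(L_n>e^{\epsilon n})+2e^{-\epsilon n}.\end{aligned}$$
By (I), this tends to zero. Then (4) yields $\frac14\mathbb E(p_0-q_0)^2\le3\epsilon$ for every $\epsilon$, so $p_0=q_0$ almost surely. Letting $\Gamma$ run through a countable generating algebra shows that $Y(1)$ has the same conditional law given $\mathcal T(0)$ as given $\mathcal X_U(0)$.

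*Step 3: total variation.* Let $\nu_U$ be the law of $Y(1)$. By (I) with $n=1$, the law of $Y(1)$ given $\mathcal X_V(0)$ has a density $\varphi\in L^1(\mathbb P\otimes\nu_U)$.

For $\mathcal G\subseteq\mathcal X_V(0)$, let $E_{\mathcal G}$ be conditional expectation under $\mathbb P\otimes\nu_U$ given the product of $\mathcal G$ and the Borel σ-algebra. Then $E_{\mathcal G}\varphi$ is a density of $Y(1)$ given $\mathcal G$.

The σ-algebras $\mathcal G_k=\mathcal X_U(0)\vee\mathcal X_V(-k)$ decrease to $\mathcal T(0)$. By reverse martingale convergence, $E_{\mathcal G_k}\psi\to E_{\mathcal T(0)}\psi$ in $L^1$ whenever $\psi$ is a finite sum of bounded products $a(\omega)b(y)$. Such sums are dense and the operators are contractions, so the convergence also holds for $\varphi$. Together with Step 2, this proves the proposition. ∎

The next fact is known (Lauritzen, 2024). We include its short proof.

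**Lemma A.1.** *Let $\lambda_k\to\lambda$ in total variation be laws on $\mathbb R^A\times\mathbb R^B\times\mathbb R^S$. If $x_A\perp x_B\mid x_S$ under every $\lambda_k$, then the same holds under $\lambda$.*

**Proof.** Let $|\psi(x_A)|\le1$, and choose versions $h_k(x_S)=\mathbb E_{\lambda_k}(\psi\mid x_S)$ with $|h_k|\le1$. For every $\chi(x_B,x_S)$ with $|\chi|\le1$, we have $\int(\psi-h_k)\chi\,d\lambda_k=0$. Hence $\int(\psi-h_k)\chi\,d\lambda\to0$ uniformly in $\chi$. This says that $h_k\to\mathbb E_\lambda(\psi\mid x_B,x_S)$ in $L^1(\lambda)$. The limit is therefore a function of $x_S$. ∎

## Appendix B. Graphical lemmas

The constructions in this appendix are adapted from Eichler (2012), and the first goes back to Koster (1999). We say that $N$ *shields* $C$ from $D$ if the three sets are disjoint and every undirected path in $G$ from $C$ to $D$ meets $N$.

**Lemma B.1.** *Let $A\bowtie B\mid S$. Let $W$ consist of $A\cup B\cup S$ and all vertices with a directed path into this set. Then there are partitions*
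$$W=A'\cup B'\cup S=C\cup D\cup N$$
*with $A\subseteq A'\subseteq C$ and $B\subseteq B'\subseteq D$, such that $N$ shields $C$ from $D$ and*
$$\mathrm{cl}(N)\subseteq S,\qquad\mathrm{cl}(C)\subseteq A'\cup S,\qquad\mathrm{cl}(D)\subseteq B'\cup S.$$

**Proof.** Here "connecting" means $p$-connecting given $S$. Let $A'$ consist of $A$ and all vertices of $W\setminus S$ joined to $A$ by a connecting path. Put $B'=W\setminus(A'\cup S)$, so that $B\subseteq B'$.

We claim that each $v\in A'\setminus A$ is reached from $A$ by a connecting path with a tail at $v$. Let $\pi$ be a connecting path from $A$ to $v$. Let $\omega$ be a shortest directed path from $v$ to $A\cup B\cup S$, with endpoint $u$ and reverse $\bar\omega$. We cannot have $u\in B$, because $\langle\pi,\omega\rangle$ is connecting. If $u\in A$, take the path $\bar\omega$. If $u\in S$, take $\langle\pi,\omega,\bar\omega\rangle$.

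A path with a tail at $v$ can be continued by any connecting path from $v$, since $v\notin S$ becomes a noncollider. Hence $A'\bowtie B'\mid S$.

Let $C$ consist of $A'$ and all vertices of $W$ with a parent in $A'$. Define $D$ in the same way from $B'$, and put $N=W\setminus(C\cup D)$. No edge joins $A'$ and $B'$, so $C\setminus S=A'$ and $D\setminus S=B'$. A vertex $c\in C\cap D$ would thus lie in $S$ and give a connecting path $a\to c\leftarrow b$ from $A'$ to $B'$. So $C$ and $D$ are disjoint. The three inclusions follow because $\mathrm{cl}(W)=W$.

Suppose an undirected path from $C$ to $D$ avoids $N$. It has a subpath from some $c\in C$ to some $d\in D$ with no intermediate point in $W$. If $c\in S$, prefix an edge $a\to c$ with $a\in A'$. If $d\in S$, append an edge $d\leftarrow b$ with $b\in B'$. The result is a connecting path from $A'$ to $B'$, a contradiction. ∎

**Lemma B.2.** *Under (G2), there is a partition $U=C\cup D\cup N$ with $A\subseteq C$, $B\subseteq D$ and $\mathrm{cl}(N)\subseteq U$, such that $N$ shields $C$ from $D$. Moreover, the sets $H_C=\mathrm{pa}(C)\setminus U$ and $H_D=\mathrm{pa}(D)\setminus U$ are disjoint, and $H_C\bowtie H_D\mid U$.*

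**Proof.** Call a path a *link* if it is extended bi-pointing and $p$-connecting given $U$. Put $N=\{s\in S:\mathrm{pa}(s)\subseteq U\}$. Let $C$ consist of $A$ and the vertices of $S\setminus N$ linked to $A$, and put $D=U\setminus(C\cup N)$. By (G2) and the construction, no link joins $A$ to $D$.

Suppose $\pi$ is a link from $c\in C\setminus A$ to $D$. Choose a link $\pi'$ from $A$ to $c$ and a parent $h\notin U$ of $c$. Links have no tails at their ends, so both displayed occurrences of $c$ in
$$\langle\pi',\,c\leftarrow h\to c,\,\pi\rangle$$
are colliders. This path is a link from $A$ to $D$, which is impossible. Thus no link joins $C$ to $D$.

Each remaining assertion holds because its failure would produce such a link. An undirected path from $C$ to $D$ avoiding $N$ contains one with no intermediate point in $U$. A vertex $h\in H_C\cap H_D$ gives $c\leftarrow h\to d$. A $p$-connecting path from $h\in H_C$ to $h'\in H_D$ extends to $c\leftarrow h\cdots h'\to d$. ∎

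## Appendix C. Proofs

**Proof of Theorem 2.5.** The implications (BC) ⇒ (LC) ⇒ (PC) follow from the definitions, weak union and decomposition.

For the converses we use a consequence of Fubini's theorem. Suppose a bounded function on a product probability space is unchanged, almost everywhere, when any one of several given factors is integrated out. Then it is unchanged when all of them are integrated out. By (P), the law of $((X_V(s))_{s\le t-k},X_V(t-k+1{:}t))$ is equivalent to $\mu\otimes\nu^k$ for a product probability measure $\nu$, so this fact applies.

Let $X_a\nrightarrow X_b\,[\mathcal X_V]$ for all $a\in A$, where $b\notin A$. For bounded $\psi$, put $h=\mathbb E(\psi(X_b(1))\mid\mathcal X_V(0))$. For each $a\in A$, $h$ has a version that does not involve $X_a(1-k{:}0)$. Hence, for every $k$,
$$h=\mathbb E\big(\psi(X_b(1))\mid\mathcal X_{V\setminus A}(0)\vee\mathcal X_V(-k)\big).$$
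Proposition 2.4 with $U=V\setminus A$ now gives $X_A\nrightarrow X_b\,[\mathcal X_V]$. Thus (PC) implies the directed part of (LC), and under (1) also that of (BC).

Next let $X_a\nsim X_b\,[\mathcal X_V]$ for all $a\in A$ and $b\in B$. Apply the same fact to $\mathbb E(\psi(X_b(1))\mid\mathcal X_V(0),X_{V\setminus\{b\}}(1))$ and the factors $X_a(1)$, $a\in A$. This gives $X_A\nsim X_b$ for each $b\in B$. Applying it to $\mathbb E(\psi(X_A(1))\mid\mathcal X_V(0),X_{V\setminus A}(1))$ and the factors $X_b(1)$, $b\in B$, gives $X_A\nsim X_B$. So (PC) implies the undirected part of (BC). ∎

**Proof of Proposition 3.3.** A *biased sign* is a $\pm1$-valued variable with mean $\frac12$. Take the following mutually independent variables for $t\in\mathbb Z$:

- uniform signs $\sigma_2(t)$;
- biased signs $\eta_1(t)$ and $\eta_3(t)$;
- random words $E_i(t)$, $i=1,2$, whose lengths $\ell_i(t)$ satisfy $\mathbb P(\ell_i(t)\ge n)=r_n$ and whose letters $E_i(t)_j$ are, given the length, independent biased signs.

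Put $\sigma_1=\sigma_2\eta_1$ and $\sigma_3=\sigma_2\eta_3$, and define
$$X_i(t)=\big(\sigma_i(t+j)\,E_i(t)_j\big)_{j=1}^{\ell_i(t)}\quad(i=1,2),\qquad X_3(t)=\sigma_3(t).$$
We code words by integers. The process is a factor of an i.i.d. sequence, so it is stationary and ergodic.

Fix $i\in\{1,2\}$ and $s,t\in\mathbb Z$. The events $\{\ell_i(u)\ge s-u\}$, for $u\le\min(t,s-1)$, are independent and their probabilities have infinite sum. By the Borel–Cantelli lemma, the past of $X_i$ at time $t$ contains infinitely many noisy readings of $\sigma_i(s)$. Their averages converge to $\sigma_i(s)/2$. Hence, up to null sets,
$$\mathcal X_i(t)=\sigma\big(\sigma_i(s),\,s\in\mathbb Z;\ E_i(u),\,u\le t\big),\qquad i=1,2.\tag{6}$$

The variables $E_1(t+1)$, $E_2(t+1)$ and $\eta_3(t+1)$ are independent of each other and of $\mathcal X_V(t)$. So the components of $X_V(t+1)$ are independent given $\mathcal X_V(t)$. By (6), their conditional laws are measurable with respect to $\mathcal X_1(t)$, $\mathcal X_2(t)$ and $\mathcal X_2(t)$, respectively. Every nonempty word and every sign has positive conditional probability. This proves (iii) and (P).

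The process $X_3$ is i.i.d. with mean zero. The sign $\sigma_1(1)$ is $\mathcal X_1(0)$-measurable up to null sets, and $\mathbb E\,\sigma_1(1)X_3(1)=\frac14$. This proves (iv).

Let $g$ be the law of two independent words, with the same length distribution and uniform letters, together with an independent uniform sign. Then $f/g\le(3/2)^{\ell_1(1)+\ell_2(1)+1}$. Hence $\log(f/g)<\max(\ell_1(1),\ell_2(1))+1$, which proves (ii).

It remains to verify (S). The blocks $\beta(s)=(\sigma_1,\sigma_2,\sigma_3,E_1,E_2)(s)$ are independent, and each has a positive mass function on a countable product set. For a set $J$ of coordinates of the array $(\beta(s))_s$, let $\Pi_J$ be conditional expectation given those coordinates.

By von Neumann's theorem on alternating projections, $(\Pi_J\Pi_{J'})^n$ converges strongly in $L^2$ to the projection onto the intersection of the two ranges. On functions of one block, positivity shows that this limit is $\Pi_{J\cap J'}$. On products of bounded functions of finitely many distinct blocks, the operators act factor by factor, so the limit is again $\Pi_{J\cap J'}$. These products span a dense subspace. Therefore the completed σ-algebras generated by $J$ and $J'$ intersect in the one generated by $J\cap J'$.

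By (6), each $\mathcal X_v(t)$ is generated by a set of coordinates. These sets increase with $t$ and are disjoint for different $v$. Condition (S) follows. ∎

The next lemma carries a conditional independence forward by one time step.

**Lemma C.1.** *Assume (BC). Fix $t$ and a σ-algebra $\mathcal Z\subseteq\mathcal X_V(t)$, and write $\mathcal F_R=\mathcal X_R(t)\vee\mathcal Z$ for $R\subseteq V$. Suppose that $N$ shields $C$ from $D$, and that*
$$\mathrm{cl}(N)\subseteq R,\qquad\mathrm{cl}(C)\subseteq R\cup H,\qquad\mathrm{cl}(D)\subseteq R\cup H'.$$
*If $\mathcal F_H\perp\mathcal F_{H'}\mid\mathcal F_R$, then*
$$\big(\mathcal F_H,X_C(t+1)\big)\perp\big(\mathcal F_{H'},X_D(t+1)\big)\mid\mathcal F_R,\,X_N(t+1).$$

**Proof.** Write $x_C,x_D,x_N$ for the values at time $t+1$. Put $\mathcal V=\mathcal X_V(t)$, $\mathcal A=\mathcal F_{R\cup H}$ and $\mathcal B=\mathcal F_{R\cup H'}$.

Let $C^*$ consist of $C$ and all vertices reached from it by undirected paths avoiding $N$. Then $\mathrm{ne}(C^*)\subseteq N$, and $C^*$ is disjoint from $D\cup N$. The undirected part of (BC) for $C^*$, with weak union and decomposition, gives
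$$x_C\perp x_D\mid\mathcal V,x_N.\tag{7}$$
The directed part of (BC) for $N$, $D\cup N$ and $C\cup N$ gives
$$x_N\perp\mathcal V\mid\mathcal F_R,\qquad(x_D,x_N)\perp\mathcal V\mid\mathcal B,\qquad(x_C,x_N)\perp\mathcal V\mid\mathcal A.\tag{8}$$

The first relation in (8) implies $\mathcal A\perp x_N\mid\mathcal B$. Contraction with the hypothesis $\mathcal A\perp\mathcal B\mid\mathcal F_R$, followed by weak union, yields $\mathcal A\perp\mathcal B\mid\mathcal F_R,x_N$.

The second relation implies $\mathcal A\perp x_D\mid\mathcal B,x_N$. By contraction,
$$\mathcal A\perp(\mathcal B,x_D)\mid\mathcal F_R,x_N.\tag{9}$$

The third relation implies $x_C\perp\mathcal V\mid\mathcal A,x_N$. Contraction with (7) and decomposition give $x_C\perp(\mathcal B,x_D)\mid\mathcal A,x_N$. A last contraction with (9) proves the lemma. ∎

**Proof of Lemma 4.1.** Take the sets of Lemma B.1 and put $\mathcal Z=\mathcal X_V(s)$. We prove the assertion for $A'$ and $B'$ by induction on $t\ge s$. It is trivial for $t=s$.

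If it holds at $t$, apply Lemma C.1 with $(R,H,H')=(S,A',B')$. By weak union, we may move $X_{C\cap S}(t+1)$ and $X_{D\cap S}(t+1)$ into the conditioning. Since $S=N\cup(C\cap S)\cup(D\cap S)$, $A'\subseteq C$ and $B'\subseteq D$, this gives the assertion at $t+1$. ∎

**Proof of Proposition 4.3.** We keep the notation of Lemma C.1. By Lemma 4.1,
$$H\bowtie H'\mid R\quad\Longrightarrow\quad\mathcal F_H\perp\mathcal F_{H'}\mid\mathcal F_R.\tag{10}$$
Apart from $\mathcal Z\subseteq\mathcal X_V(t)$, this is the only property of $\mathcal Z$ that we use.

Assume (G1) and put $H=\mathrm{pa}(B)\setminus S$. An edge from $A$ into $B$ would violate (G1), so $H\cap A=\emptyset$. A path from $A$ to $h\in H$ that is $p$-connecting given $B\cup S$ could be extended by an edge $h\to b$, again violating (G1). Hence $A\bowtie H\mid B\cup S$, and (10) gives $\mathcal F_A\perp\mathcal F_H\mid\mathcal F_{B\cup S}$. By (BC), we also have $\mathcal F_A\perp X_B(t+1)\mid\mathcal F_{H\cup B\cup S}$. Contraction yields (2).

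Assume (G2) and take the sets of Lemma B.2. By (10), Lemma C.1 applies with $(R,H,H')=(U,H_C,H_D)$. It gives
$$X_C(t+1)\perp X_D(t+1)\mid\mathcal F_U,\,X_N(t+1),$$
and (3) follows by weak union. ∎

**Proof of Theorem 4.4.** Assume (BC) and (I). By stationarity it suffices to consider $t=0$.

Under (G1), relation (2) says that for bounded $\psi$ and all $k$,
$$\mathbb E\big(\psi(X_B(1))\mid\mathcal X_U(0)\vee\mathcal X_V(-k)\big)=\mathbb E\big(\psi(X_B(1))\mid\mathcal X_{B\cup S}(0)\vee\mathcal X_V(-k)\big).$$
Apply Proposition 2.4 to $U$ on the left and to $B\cup S$ on the right. In the limit we obtain $X_A\nrightarrow X_B\,[\mathcal X_U]$.

Under (G2), let $\lambda_k$ and $\lambda$ be regular conditional laws of $X_U(1)$ given $\mathcal X_U(0)\vee\mathcal X_V(-k)$ and given $\mathcal X_U(0)$. By (3), almost surely $x_A\perp x_B\mid x_S$ under every $\lambda_k$. By Proposition 2.4, a subsequence of $\lambda_k$ converges almost surely to $\lambda$ in total variation. Lemma A.1 shows that almost surely $x_A\perp x_B\mid x_S$ under $\lambda$. This is $X_A\nsim X_B\,[\mathcal X_U]$.

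Assume instead (BC) and (M). Letting $s\to-\infty$ in Lemma 4.1 and using reverse martingale convergence gives (10) with $\mathcal Z$ trivial. The proof of Proposition 4.3 then gives (GC) directly.

Conversely, assume (GC) and fix $B\subseteq V$. First take $S=\mathrm{pa}(B)$ and $A=V\setminus(B\cup S)$. The penultimate point of a $B$-pointing path from $A$ is a noncollider in $B\cup S$, so (G1) holds.

Next take $S=\mathrm{ne}(B)$ and $A=V\setminus(B\cup S)$, so that $U=V$. An extended bi-pointing path from $A$ to $B$ either has a tail at an intermediate point or is undirected with at least two edges. In both cases it has a noncollider, so (G2) holds. These two choices give (BC). ∎

**Proof of Corollary 4.6.** We use the chain rule as in the treatment of hidden Markov models by Han et al. (2024). Under (G1), relation (2) with $s=0$ and $t=k$ gives
$$\begin{aligned}T_k&\le I\big(X_B(k+1);X_A(1{:}k),Z\mid X_{B\cup S}(1{:}k)\big)\\&=I\big(X_B(k+1);Z\mid X_{B\cup S}(1{:}k)\big)\le I\big(X_{B\cup S}(k+1);Z\mid X_{B\cup S}(1{:}k)\big).\end{aligned}$$
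Under (G2), relation (3) gives in the same way
$$T_k\le I\big(X_B(k+1);Z\mid X_U(1{:}k),X_S(k+1)\big)\le I\big(X_U(k+1);Z\mid X_U(1{:}k)\big).$$
Summed over $k<n$, these bounds equal $I(X_{B\cup S}(1{:}n);Z)$ and $I(X_U(1{:}n);Z)$. Both are at most $I(X_V(1{:}n);Z)$. For a Markov chain of order $p$, the last quantity is at most the entropy of $X_V(1-p{:}0)$, and hence at most $p\log q$. ∎

## Appendix D. Completeness of the path criterion

**Proof of Theorem 4.7.** By Theorem 4.4, it suffices to construct a chain satisfying (BC) in which a relation fails whenever its graphical condition fails. We first treat one such relation. As in Geiger and Pearl (1990), we build a distribution along a single connecting path.

*The path.* Let $v_0,\dots,v_n$, with $v_0\in A$ and $v_n\in B$, be a path that violates (G1) or (G2). In the first case, start the path at its last visit to $A$. In both cases, an intermediate position $i$ is then a collider exactly when $v_i\in U$.

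Choose integer times $\tau_i$ that are constant along undirected edges and strictly increasing along arrows, with $\tau_n=1$. We impose one further requirement.

- For (G1), $\tau_i\le0$ for all $i<n$. This is possible because the last edge points to position $n$.
- For (G2), $\tau_0=1$ and $\tau_i\le1$ for all $i$. Give time $1$ to the positions before the first arrow and after the last arrow, and shift the times of the other positions below $1$. If there is no arrow, all times equal $1$.

*Signs on the path.* A *section* is a maximal run of positions joined by undirected edges, possibly a single position. For $0<\rho\le1$, take random signs $e_0,\dots,e_n$ that are independent between sections. If a section is a single position with an incoming arrow, let $\mathbb Ee_i=\rho$. On every other section, let the signs form a Markov chain with uniform marginals and correlation $\rho$ between neighbours. Define recursively
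$$w_i=e_i\prod_{j\to i}w_j,$$
where the product runs over the arrows of the path into position $i$. Let $\mathcal W$ be generated by the $w_i$ at the colliders.

Take $\rho=1$ and cut the path at its colliders. Each piece consists of backward arrows, then undirected edges, then forward arrows, where any of the three parts may be absent. It therefore has a single source: its undirected section or, if there is none, its position without an incoming arrow. The sources carry independent uniform signs. At a noncollider or an endpoint, $w_i$ equals the sign of its piece. At a collider, $w_i$ is the product of the signs of the two adjacent pieces.

It follows that $w_0$ is uniform and independent of $\mathcal W$, while $w_0w_n$ is $\mathcal W$-measurable. Hence
$$w_0\not\perp w_n\mid\mathcal W.\tag{11}$$
The law of $(w_i)$ is continuous in $\rho$. By Lemma A.1, we can fix $\rho<1$ for which (11) still holds.

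*The process.* Take independent copies $(e^s,w^s)$, $s\in\mathbb Z$, and set
$$X_v(t)=\big(w_i^{\,t-\tau_i}:v_i=v\big).$$
Components at vertices off the path are constant. Since $\tau$ is constant on sections, the vectors $\varepsilon(t)=(e_i^{\,t-\tau_i})_i$ are i.i.d. with the law of $(e_i)_i$. Coordinate $i$ of $X_V(t)$ equals $\varepsilon_i(t)$ times at most two earlier coordinates, which have bounded lags and belong to parents of $v_i$. Also, $\varepsilon(t)$ is independent of $\mathcal X_V(t-1)$.

Thus $X_V$ is a stationary Markov chain of finite order with positive transition probabilities, and it satisfies the directed part of (BC). Given the past, the mass function of $X_V(t)$ is a product of factors, each involving one vertex or two vertices joined by an undirected edge. This gives the undirected part of (BC).

*Failure of the relation.* In the case of (G1), $w_0^0$ is $\mathcal X_A(0)$-measurable and $w_n^0$ is a coordinate of $X_B(1)$. The σ-algebra $\mathcal X_{B\cup S}(0)$ is generated by the collider variables of copy $0$ and by variables from other copies. So $X_A\nrightarrow X_B\,[\mathcal X_U]$ would contradict (11).

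In the case of (G2), $w_0^0$ and $w_n^0$ are coordinates of $X_A(1)$ and $X_B(1)$. If $X_A\nsim X_B\,[\mathcal X_U]$ held, weak union would make them independent given $\mathcal X_U(0)$ and all other coordinates of $X_U(1)$. Among these conditioning variables, the ones from copy $0$ are exactly the colliders. This again contradicts (11).

Finally, take independent processes of this kind for the finitely many failures of (G1) and (G2). Stack them at each vertex and code the values by integers. Stacking preserves (BC), the finite order and positivity. It also preserves each dependence found above, because the added variables are independent of the copy concerned. ∎
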